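# Multiplicative Chow–Künneth decompositions of Gushel–Mukai varieties: existence and non-existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Gushel–Mukai variety of dimension at least 3 has a multiplicative Chow–Künneth decomposition modulo algebraic equivalence. In dimension 4, the standard decomposition is multiplicative modulo rational equivalence exactly when one explicit 1-cycle vanishes. We then prove that very general Gushel–Mukai threefolds and fourfolds have no multiplicative Chow–Künneth decomposition at all. This disproves the conjecture that every Fano variety of K3 type has one.

## 1. Introduction

We work over $\mathbb C$. Chow groups and cohomology have rational coefficients unless stated otherwise.

Let $V$ be a 5-dimensional vector space and $G=\mathrm{Gr}(2,V)$. For $3\le n\le 6$, a *Gushel–Mukai (GM) $n$-fold* is a smooth, dimensionally transverse intersection $X$ of the cone over $G$ in $\mathbb P(\mathbb C\oplus\wedge^2V)$, a linear space $\mathbb P(W)\cong\mathbb P^{n+4}$, and a quadric $Q$. It is *special* if $\mathbb P(W)$ contains the vertex, and *ordinary* otherwise.

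Write $\Delta\in CH^n(X^2)$ for the diagonal and $\delta\in CH^{2n}(X^3)$ for the small diagonal. A *Chow–Künneth decomposition* writes $\Delta$ as a sum of orthogonal idempotents $\varpi^i$ lifting the Künneth projectors. Following Shen and Vial [SV], it is *multiplicative* (an *MCK decomposition*) if
$$\varpi^k\circ\delta\circ(\varpi^i\otimes\varpi^j)=0\qquad\text{whenever }k\ne i+j .$$

### Previous results

- Laterveer [L1] proved that GM fivefolds have an MCK decomposition.
- Bolognesi and Laterveer [BL] proved that GM sixfolds have one modulo algebraic equivalence.
- Xu [Xu] recently improved the sixfold result to rational equivalence.
- Laterveer [L3] showed that Fano threefolds have one modulo algebraic equivalence, and that a very general prime Fano threefold of genus 7 has none modulo rational equivalence. GM threefolds have genus 6.

The remaining GM varieties were expected to have MCK decompositions too; see the introduction of [BL], and [L1, Remark 3.6]. For fourfolds this is a case of the conjecture that every Fano variety of K3 type has an MCK decomposition [L2, Conjecture 1.4].

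### Results

Let $\mathcal U$ be the tautological subbundle on $G$. Put
$$h=c_1(\mathcal U^\vee),\qquad c=c_2(\mathcal U^\vee),\qquad \gamma=5c-2h^2,$$
and use the same letters for the pullbacks to $X$. Our results are governed by the homologically trivial 1-cycle
$$z=h^{n-3}\gamma\in CH_1(X).$$
The *standard* Chow–Künneth decomposition is recalled in §2. The *tautological ring* $\mathcal T(X^m)\subset CH^*(X^m)$ is generated by the classes $h_i$, $c_i$, $\Delta_{ij}$, where subscripts denote pullback from the corresponding factors.

**Theorem A.** *Let $X$ be any GM $n$-fold, $3\le n\le6$.*

1. *The standard decomposition is multiplicative modulo algebraic equivalence.*
2. *For $n\ge4$, it is multiplicative modulo rational equivalence if and only if $z=0$. This condition holds if $n\ge5$ or if $X$ is special.*
3. *For $n\in\{4,6\}$ and $m\le45$, the kernel of $\mathcal T(X^m)\to H^*(X^m)$ is the ideal generated by $z_1,\dots,z_m$.*

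**Theorem B.** *A very general GM threefold and a very general GM fourfold have no MCK decomposition, standard or otherwise. For the fourfold $z\neq0$, and for the threefold $z\times z\ne0$.*

**Corollary.** *For $3\le n\le 6$, all GM $n$-folds have an MCK decomposition if and only if $n\ge5$. Conjecture 1.4 of [L2] is false, even for fourfolds of Picard rank one.*

The new results are Theorem B and the case $n=4$ of Theorem A. They extend the main theorem of [BL] to all these dimensions, and show that in dimensions 3 and 4 algebraic equivalence cannot be replaced by rational equivalence. We include the other cases of Theorem A because they cost little more. The proofs do not use [BL], [Xu] or [L3].

For Theorem A we relate $\delta$ to a cycle of collinear triples, an idea of Voisin [V1]. We then eliminate that cycle using the involution that exchanges the two lines of a singular conic. The treatment of tautological rings follows Yin [Y] and Fu–Laterveer–Vial [FLV]. For Theorem B we move $X$ inside a fibre of the period map, in families like those of [DK3]. A Chern class computation shows that $z$ produces a nonzero holomorphic 2-form on the base, and we conclude in the manner of Mumford [Mu].

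## 2. Preliminaries

### Ambient classes and the standard decomposition

Let $R(X^m)$ be the image of $CH^*(G^m)=CH^*(G)^{\otimes m}$ in $CH^*(X^m)$. We call its elements *ambient*.

On $G$, the classes $h^6$, $h^4c$, $h^2c^2$ have degrees $5,2,1$. Hence $h^3\gamma=0$ and $\deg(h^2\gamma^2)=5$, and $CH^*(G)$ has the basis $1,h,\dots,h^6,\gamma,h\gamma,h^2\gamma$.

The class $[X]$ pushes forward to $2h^{6-n}$ on $G$, and $CH_0(X)=\mathbb Q$ because $X$ is Fano. So $hz=0$, and $R(X)$ is spanned by $z$ and
$$\mathcal B=\{h^i:0\le i\le n\}\cup\{h^j\gamma:0\le j\le n-4\}.$$
The intersection pairing on the span of $\mathcal B$ is nondegenerate. The dual basis is $(h^i)^\vee=\frac1{10}h^{n-i}$ and $(h^j\gamma)^\vee=\frac1{10}h^{n-4-j}\gamma$.

By [DK2, §3], $\mathcal B$ spans the cohomology outside degree $n$. Its orthogonal complement $H\subset H^n(X)$ has Hodge numbers $(1,20,1)$ for $n$ even and $(10,10)$ for $n$ odd. In particular $z$ is homologically trivial.

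The *standard decomposition* is
$$\pi^i=\sum_{b\in\mathcal B,\ 2\operatorname{codim}b=i}b^\vee\times b\quad(i\ne n),\qquad \pi^n=\Delta-\sum_{i\neq n}\pi^i .$$
We also put $\tau=\Delta-\sum_{b\in\mathcal B}b^\vee\times b$. It acts on cohomology as the projector onto $H$.

### The Grassmannian hull

Let $M$ be a smooth transverse linear section of $G$ of dimension at least 4. It has a full exceptional collection of bundles restricted from $G$ [KP, §2]. Taking Chern characters shows that $\Delta_M$ is a sum of exterior products of classes restricted from $G$. This gives:

**(2.1)** The cycle class map of $M$ is injective. For every smooth projective $T$, the group $CH^*(T\times M^m)$ is spanned by exterior products of classes on $T$ and classes restricted from $G$.

If $X$ is ordinary, we regard $W$ as a subspace of $\wedge^2V$. Then $X=M\cap Q$, where $M=G\cap\mathbb P(W)$ is smooth of dimension $n+1$ [DK1, §2], and we set $\overline M=M$. If $n=6$, let $\overline M$ be the cone and $M$ the complement of its vertex, which is a line bundle over $G$.

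In both cases $X$ is a divisor of class $2h$ in $M$, and every class on $M^m$ restricts to an ambient class on $X^m$. The excess intersection formula gives
$$2\Delta_*h=\Delta_M|_{X^2}\in R(X^2).\tag{2.2}$$
Gysin restriction commutes with proper pushforward, so we also have:

**(2.3)** Let $u:Y\to\overline M^m$ be a morphism from a smooth projective variety, with $u^{-1}(X^m)$ of pure codimension $m$. For $\theta\in CH^*(Y)$, the class $u_*(\theta\cap[u^{-1}(X^m)])$ is the restriction of $u_*\theta$ to $X^m$. In particular it is ambient.

## 3. Two relations

Put $N=R(X^3)+\sum_{i<j}\Delta_{ij}\cdot R(X^3)$.

**Proposition 3.1.** *Let $X$ be a GM $n$-fold with $n\ge4$. Then:*

*(a) $\Delta_*r\in R(X^2)$ for every $r\in R(X)$ of positive codimension;*

*(b) $\delta\in N$.*

All GM $n$-folds occur in one smooth family over a smooth irreducible base. A given identity among tautological classes holds on a countable union of closed subsets of the base [V2, Lemma 3.2], and there are only countably many possible identities. So it suffices to treat general $X$. We therefore assume that $X=M\cap Q$ as in §2, with $Q$ general.

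### Proof of (a)

By (2.2) and the projection formula, it suffices to treat $r=h^2-c$. We represent a multiple of this class by a family of linear spaces, each of which, doubled, is cut out by $Q$ on a linear space in $\overline M$.

Consider the projections $p:\mathbb P_X(\mathcal U)\to X$ and $\rho:\mathbb P_X(\mathcal U)\to\mathbb P(V)$. If $\xi$ is the hyperplane class of $\mathbb P(V)$, then $p_*\rho^*\xi^3=h^2-c$. The fibre $\rho^{-1}([v])$ is $\Pi_v\cap Q$, where
$$\Pi_v=\mathbb P\big(W\cap(\mathbb C\oplus v\wedge V)\big)\subset\overline M .$$

For $n=5,6$, put $\mathbb P^\circ=\mathbb P(V)$. For $n=4$, the hyperplane $W$ is defined by a skew form of rank 4, with kernel $\mathbb Cv_0$, and we put $\mathbb P^\circ=\mathbb P(V)\setminus\{[v_0]\}$. Over $\mathbb P^\circ$, the spaces $\Pi_v$ form the projectivization of a bundle $\mathcal F$ of rank $n-1$, with total Chern class
$$c(\mathcal F^\vee)=\frac{(1+\xi)^5}{1+2\xi}=1+3\xi+4\xi^2+2\xi^3+\cdots .$$

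The quadrics on $\mathbb P(W)$ generate $\mathrm{Sym}^2\mathcal F^\vee$. Hence the locus where $Q|_{\Pi_v}$ has corank $j$ is smooth of codimension $\binom{j+1}2$, or empty. The discriminant has class $6\xi$. By [HT], the corank 2 locus has class $4(c_1c_2-c_3)(\mathcal F^\vee)=40\xi^3$, so it is a nonempty curve.

This curve is complete. Only the case $n=4$ needs an argument. If its closure contained $[v_0]$, then $Q$ would have rank at most 1 on a plane in $\Pi_{v_0}\cong\mathbb P^3$. This is impossible, because $Q|_{\Pi_{v_0}}$ has rank 4.

Choose a smooth connected complete curve $C\subset\mathbb P^\circ$ as follows. For $n=4,6$, take a component of the corank 2 locus. For $n=5$, take a general plane section of the discriminant. Along $C$, the quadric $Q|_{\Pi_v}$ has constant rank, equal to 1 if $n=4$ and to 3 if $n=5,6$.

We define a smooth projective variety $T$ and projective bundles $\Lambda\subset\Pi'$ over it.

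- For $n=4$, let $T=C$. The fibre of $\Pi'$ is $\Pi_v$, and the fibre of $\Lambda$ is the line $(\Pi_v\cap Q)_{\rm red}$.
- For $n=5,6$, let $T\to C$ be the smooth conic bundle parametrizing the maximal linear subspaces of the quadrics $\Pi_v\cap Q$. The fibre of $\Lambda$ is that subspace, and the fibre of $\Pi'$ is its orthogonal in $\Pi_v$.

In each case $\Lambda$ is a relative hyperplane in $\Pi'$, and $Q$ cuts out the divisor $2\Lambda$ on $\Pi'$.

Let $e:\Lambda\to X$ be the natural map. The variety $\Lambda$ maps birationally onto $\rho^{-1}(C)_{\rm red}$, which has codimension 3. Hence $e_*[\Lambda]$ is a positive multiple of $p_*\rho^*[C]$, and so of $h^2-c$.

By the projective bundle theorem, the class of the diagonal in $\Lambda\times_T\Lambda$ is the restriction of a class $\theta$ on $\Pi'\times_T\Pi'$. Apply (2.3) to $\Pi'\times_T\Pi'\to\overline M^2$ and $\theta$. The preimage of $X^2$ has cycle $4[\Lambda\times_T\Lambda]$, so $4\Delta_*e_*[\Lambda]$ is ambient. ∎

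### Proof of (b)

Let $Z\to B$ be a finite flat, generically étale double cover of a variety. Write $Z^m_B$ for its fibre powers, and $\Delta_{ij}:Z^2_B\to Z^3_B$ for the three partial diagonal embeddings. Then
$$[Z^3_B]=\sum_{i<j}\Delta_{ij*}[Z^2_B]-2\delta_*[Z].\tag{3.2}$$
By flatness this can be checked over a general point of $B$. There it holds because a triple in a two-element set has either exactly one or exactly three equal pairs.

If $n=6$, apply (3.2) to the double cover $X\to G$. The classes $[X^m_G]$ are ambient, so (b) follows. From now on let $n\in\{4,5\}$.

**Step 1: a family of planes.** We choose a smooth connected projective $n$-fold $T$ and a rank 3 subbundle $\mathcal E\subset W\otimes\mathcal O_T$ whose projectivized fibres are planes covering $M$.

- For $n=4$, let $T$ be a resolution of the closure of $\{\Pi_v:[v]\in\mathbb P^\circ\}$ in $\mathrm{Gr}(3,W)$.
- For $n=5$, the planes $\mathbb P(V_1\wedge V_4)$ are parametrized by the 7-dimensional variety of flags $V_1\subset V_4\subset V$. Let $T$ be the intersection of two general very ample divisors in it.

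Put $\Pi=\mathbb P(\mathcal E)$. A general fibre $\Phi$ of $\Pi\to M$ is a curve along which the plane varies. Since $\det\mathcal E^\vee$ is the pullback of the Plücker bundle of $\mathrm{Gr}(3,W)$,
$$d:=\deg\big(c_1(\mathcal E)|_\Phi\big)<0 .$$
The bundle $\mathrm{Sym}^2\mathcal E^\vee$ is generated by quadrics and has rank $6>\dim T$. So the general quadric $Q$ contains no plane of the family.

**Step 2: collinear triples.** Let $B\to T$ be the $\mathbb P^2$-bundle of lines in these planes, with universal rank 2 subbundle $\mathcal S\subset\mathcal E$. Put $\nu=c_1(\mathcal E/\mathcal S)$ and $\mathcal L=\mathbb P(\mathcal S)$. The lines contained in $X$ form the zero scheme $F\subset B$ of the section of $\mathrm{Sym}^2\mathcal S^\vee$ defined by $Q$. By Bertini's theorem, $F$ is smooth of codimension 3.

Let $\ell\in CH^{n-1}(F\times X)$ be the class of the universal line. For $\beta\in CH^*(B)$ put
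$$P_m(\beta)=\mathrm{pr}_{X^m*}\big(\beta|_F\cdot\ell_1\cdots\ell_m\big)\in CH^*(X^m).$$

Let $Z\subset\mathcal L$ be the preimage of $X$. Over $B\setminus F$ it is a flat, generically étale double cover. Over $F$ it is the whole $\mathbb P^1$-bundle. Hence, for $m\le3$, the scheme $Z^m_B$ has pure codimension $m$ in $\mathcal L^m_B$.

Components of $Z_B^m$ lying over $F$ occur only for $m=3$, where they are the components of $\mathcal L^3_B|_F$. They have multiplicity one, because a binary quadratic form is determined by its values at three distinct points. Thus
$$[Z^3_B]=\sum_{i<j}\Delta_{ij*}[Z^2_B]-2\delta_*[Z]+[\mathcal L^3_B|_F].$$
Cap this with $\beta$ and push forward to $X^3$. With $u:\mathcal L\to M$ the natural map, (2.3) gives
$$P_3(\beta)\equiv2\,\delta_*\big((u_*\beta)|_X\big)\pmod N.\tag{3.3}$$

Lines have degree one, so $P_m(\beta)$ is obtained from $P_{m+1}(\beta)$ by multiplying by $h_{m+1}$ and projecting to $X^m$. Therefore (3.3) implies, for all $\beta$,
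$$P_2(\beta)\in R(X^2)+\Delta\cdot R(X^2),\qquad P_1(\beta)\in R(X).\tag{3.4}$$

The map $\mathcal L\to\Pi$ is the $\mathbb P^1$-bundle of rank one quotients of $\mathcal E/\mathcal O(-h)$, with universal quotient $\mathcal E/\mathcal S$. It pushes $\nu^2$ forward to $c_1(\mathcal E)+h$. As $h$ is trivial on $\Phi$, we get $u_*\nu^2=d[M]$. So
$$P_3(\nu^2)\equiv2d\,\delta\pmod N.\tag{3.5}$$

**Step 3: the residual line.** On $F$, the equation of $Q|_{\mathcal E}$ is the product of the quotient map $\mathcal E\to\mathcal E/\mathcal S$ and a second map $\mathcal E\to(\mathcal E/\mathcal S)^{-1}$. The second map is surjective, since $Q$ contains none of our planes. Its kernel is the residual line. It defines an involution $\iota$ of $F$ over $T$ with
$$\iota^*\nu=-\nu .$$

The class $\kappa=\ell+\iota^*\ell$ is the pullback to $F\times X$ of $[\Pi]\in CH^*(T\times M)$. By (2.1), it is a sum of products of classes from $T$ and ambient classes. Since $\nu^2$ is $\iota$-invariant,
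$$P_3(\nu^2)=\mathrm{pr}_{X^3*}\big(\nu^2(\kappa_1-\ell_1)(\kappa_2-\ell_2)(\kappa_3-\ell_3)\big).$$

Expand the right side. A term containing some $\kappa_i$ is a sum of exterior products of ambient classes and a class $P_m(\beta)$ with $m\le2$. By (3.4) it lies in $N$. The only other term is $-P_3(\nu^2)$. Hence $2P_3(\nu^2)\in N$. Since $d\neq0$, (3.5) gives $\delta\in N$. ∎

## 4. Proof of Theorem A

**The tautological ring.** Let $n\ge4$. We prove the assertion of (3) for $m\le3$, and also for $m\le45$ when $n$ is even.

Each of the following products can be rewritten with fewer diagonal factors:

- $\Delta_{ij}\,r_i$ with $r$ ambient of positive codimension, by Proposition 3.1(a);
- $\Delta_{ij}\Delta_{ik}$ with $i,j,k$ distinct, by Proposition 3.1(b);
- $\Delta_{ij}^2$, which is a multiple of $h_i^nh_j^n$ because $CH_0(X^2)=\mathbb Q$.

Since $\Delta-\tau$ is ambient, it follows that $\mathcal T(X^m)$ is spanned by the monomials
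$$\prod_{\{i,j\}\in\mu}\tau_{ij}\ \prod_{k\text{ unmatched}}r^{(k)}_k .$$
Here $\mu$ is a set of disjoint pairs in $\{1,\dots,m\}$, and $r^{(k)}\in\mathcal B\cup\{z\}$. It remains to show that the monomials not involving $z$ are linearly independent in cohomology.

Use the decomposition $H^*(X)=\langle\mathcal B\rangle\oplus H$ and the Künneth formula. They reduce the claim to the independence of the tensors in $H^{\otimes2a}$ attached to the perfect matchings of $2a\le m$ indices. This is clear for $a\le1$.

If $n$ is even and $m\le45$, then $a\le22=\dim H$. Choose orthonormal vectors $e_1,\dots,e_a\in H_{\mathbb C}$. Given a matching, form the pure tensor with $e_j$ in both positions of its $j$-th pair. It pairs to 1 with the tensor of that matching, and to 0 with the tensors of all other matchings. This proves the independence, and hence (3).

**Proof of (2).** For $k\neq i+j$, the class
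$$\pi^k\circ\delta\circ(\pi^i\otimes\pi^j)=({}^t\pi^i\otimes{}^t\pi^j\otimes\pi^k)_*\delta\tag{4.1}$$
is homologically trivial. It is tautological, because each projector is a combination of $\Delta$ and ambient classes. So it lies in the ideal $(z_1,z_2,z_3)$, and it vanishes if $z=0$.

Conversely, suppose that the standard decomposition is multiplicative. Since $\pi^2_*h=h$ and $\pi^4_*\gamma=\gamma$,
$$z=\pi_*^{2n-2}z=\tfrac1{10}\deg(hz)\,h^{n-1}=0 .$$

If $X$ is special, which includes the case $n=6$, it is a double cover of a smooth $n$-dimensional linear section of $G$ [DK1, §2]. On that section $h^{n-3}\gamma$ is homologically trivial, hence zero by (2.1). If $n=5$, then $z=0$ because $CH_1(X)_{\rm hom}=0$ (see [L1] or [FM, §4]).

**Proof of (1).** The class $z$ is the pushforward of $\gamma|_{X'}$, where $X'\subset X$ is a smooth three-dimensional linear section. On the Fano threefold $X'$, homologically trivial cycles of codimension 2 are algebraically trivial [BS]. So $z$ is algebraically trivial. For $n\ge4$ the classes (4.1) lie in $(z_1,z_2,z_3)$, so they are algebraically trivial too.

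For $n=3$, the motive $(X,\pi^3)$ is a direct summand of $\mathfrak h(C)(-1)$ for some curve $C$ (see [FM, §§3, 7]), and the other summands are Tate motives. Each class (4.1) is thus the image, under a correspondence, of a homologically trivial cycle on $C^a$ with $a\le3$. When $a=3$ this cycle has dimension zero. In all cases it is algebraically trivial. ∎

## 5. Proof of Theorem B

Throughout this section $n\in\{3,4\}$. Put
$$w=z\in CH^3(X)\ \text{ if }n=4,\qquad w=z\times z\in CH^4(X^2)\ \text{ if }n=3.$$

### 5.1. What an arbitrary MCK decomposition implies

**Lemma 5.1.** *If an ordinary GM $n$-fold $X$ has an MCK decomposition, then $\Gamma_*w=w$ for some homologically trivial self-correspondence $\Gamma$ of degree zero (of $X$ if $n=4$, and of $X^2$ if $n=3$).*

*Proof.* Let $\{\varpi^i\}$ be the MCK decomposition. Since $CH^1(X)$ injects into cohomology, $\varpi^2_*h=h$.

If $n=4$, then $CH^2(X)$ also injects into cohomology ([BS], [FM, §4]), so $\varpi^4_*\gamma=\gamma$. Multiplicativity gives $\varpi^6_*z=z$, whereas $\pi^6_*z=0$. Take $\Gamma=\varpi^6-\pi^6$.

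If $n=3$, then (2.1) gives $5\Delta_M=\sum_{i=0}^4h^i\times h^{4-i}+\gamma\times\gamma$. By (2.2),
$$10\,\Delta_*h=h\times h^3+h^2\times h^2+h^3\times h+z\times z .$$
The correspondence $\Delta_*h$ is multiplication by $h$. So the relation $\varpi^3\circ\delta\circ(\varpi^3\otimes\varpi^2)=0$ implies
$$({}^t\varpi^3\otimes\varpi^3)_*\Delta_*h=\varpi^3\circ\Delta_*h\circ\varpi^3=0 .$$
Multiplicativity also gives $\varpi^3_*h^j=0$ for $j\geq 1$. Therefore $({}^t\varpi^3\otimes\varpi^3)_*w=0$. Since $\pi^3_*z=z$, we can take $\Gamma=\pi^3\otimes\pi^3-{}^t\varpi^3\otimes\varpi^3$. ∎

### 5.2. Lagrangian data

Let $V_6$ be a 6-dimensional space, and let $A\subset\wedge^3V_6$ be a Lagrangian subspace for the wedge product. Put
$$Y^k=\{V_5\in\mathbb P(V_6^\vee):\dim(A\cap\wedge^3V_5)=k\},$$
and let $t$ be the hyperplane class of $\mathbb P(V_6^\vee)$.

Call $A$ *good* if it contains no decomposable vector, and meets every $\wedge^3V_5$ and every $v\wedge\wedge^2V_6$ in dimension at most 2. A general $A$ is good. We use the following known facts for good $A$; see [De] for a survey.

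**(F1)** [DK1, §3] Let $V_5=\ker\lambda$ be a point of $Y^{5-n}$. Write $\lambda$ also for contraction with $\lambda$, and put $W=\lambda(A)\subset\wedge^2V_5$. The formula
$$q(v)(\lambda a,\lambda a')=-\lambda(v\wedge a)\wedge\lambda a'$$
defines a map $V_6\otimes\mathrm{Sym}^2W\to\det V_5$. For $v\in V_5$ it gives the Plücker quadrics. The quadrics $q(v)$ cut out a smooth ordinary GM $n$-fold $X_{A,V_5}$. A general GM $n$-fold arises in this way.

**(F2)** [OG1, OG2] The locus $Y^2$ is a smooth connected projective surface. The sextic $Y^1\cup Y^2$ has a double cover $\widetilde Y$ that is a hyper-Kähler fourfold of $K3^{[2]}$-type. The cover is étale over $Y^1$, and the reduced preimage $\Sigma$ of $Y^2$ is isomorphic to $Y^2$.

**(F3)** One has $3[\Sigma]=15t^2-c_2(\widetilde Y)$ [Fe]. As for every fourfold of $K3^{[2]}$-type, $H^4(\widetilde Y)=\mathrm{Sym}^2H^2(\widetilde Y)$, and $c_2(\widetilde Y)$ is a nonzero multiple of the inverse of the Beauville–Bogomolov form.

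**(F4)** [DK4, Theorem 1.1] For $n=3$, the principally polarized intermediate Jacobian of $X_{A,V_5}$ depends only on $A$.

We prove the following more precise form of Theorem B.

**Theorem 5.2.** *Let $A$ be good and defined over an algebraically closed field $\mathbf k\subset\mathbb C$. Suppose that $V_5\in Y^{5-n}$ lies on no proper closed subset defined over $\mathbf k$. Then the cycle $w$ attached to $X_{A,V_5}$ is fixed by no homologically trivial correspondence. In particular $w\ne0$, and $X_{A,V_5}$ has no MCK decomposition.*

The pairs $(A,V_5)$ with $A$ good and $V_5\in Y^{5-n}$ form an irreducible variety over $\overline{\mathbb Q}$ that dominates the moduli space of GM $n$-folds. A pair that is generic over $\overline{\mathbb Q}$ satisfies the hypothesis with $\mathbf k=\overline{\mathbb Q(A)}$. So Theorem 5.2 implies Theorem B.

### 5.3. A Chern class computation

Put $k=5-n$ and $Y=Y^k$. On $Y$ we have the tautological sequence
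$$0\to\mathcal V\to V_6\otimes\mathcal O\xrightarrow{\lambda}\mathcal O(t)\to0 .$$
The bundle $\mathcal K=A\cap\wedge^3\mathcal V$ has rank $k$. Since $A$ and $\wedge^3\mathcal V$ are both Lagrangian, there is an exact sequence
$$0\to\mathcal K\to A\otimes\mathcal O\xrightarrow{\lambda}(\wedge^2\mathcal V)(t)\to\mathcal K^\vee\to0 .$$
As $c_1((\wedge^2\mathcal V)(t))=-4t+10t=6t$, we get $c_1(\mathcal K^\vee)=3t$. The spaces $W$ form a subbundle $\mathcal W\subset\wedge^2\mathcal V$ with quotient $\mathcal K^\vee(-t)$. The formula in (F1) gives a map $q:V_6\otimes\mathrm{Sym}^2\mathcal W\to\det\mathcal V=\mathcal O(-t)$.

We now use $\mathcal U,h,c$ also on $\mathrm{Gr}(2,V_6)$. The family $f:\mathcal X\to Y$ of the varieties $X_{A,V_5}$ is cut out of $Y\times\mathrm{Gr}(2,V_6)$ in three steps.

1. The condition $\mathcal U\subset\mathcal V$ is the vanishing of a section of $\mathcal U^\vee(t)$.
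2. The condition $\wedge^2\mathcal U\subset\mathcal W$ is the vanishing of a section of $\mathcal K^\vee(h-t)$.
3. The Plücker quadrics now vanish, so $q$ induces a map $(V_6/\mathcal V)\otimes\mathcal O(-2h)\to\mathcal O(-t)$. This is a section of $\mathcal O(2h-2t)$, and $\mathcal X$ is its zero scheme.

The fibres are smooth of the expected dimension. So $f$ is smooth and projective, and
$$[\mathcal X]=2(h-t)(c+ht+t^2)\,c_k\big(\mathcal K^\vee(h-t)\big).\tag{5.3}$$
The elements of $\mathcal B$ extend to $\mathcal X$ by the same formulas in $h$ and $c$.

**Lemma 5.4.** *There is a class $\mathcal Z\in CH^{n-1}(\mathcal X)$, defined over $\mathbf k$ and restricting to $z$ on every fibre, such that $f_*(\mathcal Zb)=0$ for all $b\in\mathcal B$ and*
$$f_*(\mathcal Z^2)=\begin{cases}12\,t&\text{if }n=3,\\-48\,t^2&\text{if }n=4.\end{cases}$$

*Proof.* Write $\langle x\rangle=\frac12f_*x$. On $\mathrm{Gr}(2,6)$, the degrees of $h^8$, $h^6c$, $h^4c^2$, $h^2c^3$ are $14,5,2,1$.

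*Case $n=3$.* Modulo classes of codimension at least 2 from $Y$, formula (5.3) reads $\frac12[\mathcal X]=ch^3+h^4t$. Hence
$$\langle h^3\rangle=5,\quad\langle hc\rangle=2,\quad\langle h^4\rangle=14t,\quad\langle h^2c\rangle=5t,\quad\langle c^2\rangle=2t .$$
Put
$$\mathcal Z=5c-2h^2+\tfrac35th+f^*\epsilon,$$
with $\epsilon\in CH^2(Y)$ chosen so that $\langle\mathcal Zh^3\rangle=0$. Then $\langle\mathcal Z\rangle=\langle\mathcal Zh\rangle=0$, and
$$\langle\mathcal Zh^2\rangle=(25-28+3)t=0,\qquad\langle\mathcal Zc\rangle=(10-10+\tfrac65)t=\tfrac65t .$$
So $f_*(\mathcal Z^2)=10\langle\mathcal Zc\rangle=12t$.

*Case $n=4$.* Modulo $t^3$, formula (5.3) reads
$$\tfrac12[\mathcal X]=(h-t)(c+ht+t^2)(h+2t)=ch^2+(ch+h^3)t+2(h^2-c)t^2 .$$
This gives the following values.

| $x$ | $h^4$ | $h^2c$ | $c^2$ | $h^5$ | $h^3c$ | $hc^2$ | $h^6$ | $h^4c$ | $h^2c^2$ |
|---|---|---|---|---|---|---|---|---|---|
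| $\langle x\rangle$ | $5$ | $2$ | $1$ | $19t$ | $7t$ | $3t$ | $18t^2$ | $6t^2$ | $2t^2$ |

Put
$$\mathcal Z=5hc-2h^3+t(5h^2-11c)-\tfrac{12}5t^2h+f^*\epsilon,$$
with $\epsilon\in CH^3(Y)$ chosen so that $\langle\mathcal Zh^4\rangle=0$. Then $\langle\mathcal Z\rangle=\langle\mathcal Zh\rangle=0$, and
$$\begin{aligned}
\langle\mathcal Zh^2\rangle&=(35-38+25-22)\,t=0,\\
\langle\mathcal Zc\rangle&=(15-14+10-11)\,t=0,\\
\langle\mathcal Zh^3\rangle&=(30-36+95-77-12)\,t^2=0,\\
\langle\mathcal Zhc\rangle&=(10-12+35-33-\tfrac{24}5)\,t^2=-\tfrac{24}5t^2 .
\end{aligned}$$
So $f_*(\mathcal Z^2)=10\langle\mathcal Zhc\rangle=-48t^2$. ∎

### 5.4. A holomorphic 2-form

There is a connected finite étale cover $S\to Y$ on which all the local systems $R^if_*\mathbb Q$ become trivial.

- For $n=4$, take $S=\widetilde Y\setminus\Sigma$, which is simply connected. Then $H^2(S)=H^2(\widetilde Y)$, and the kernel of $H^4(\widetilde Y)\to H^4(S)$ is $\mathbb Q[\Sigma]$.
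- For $n=3$, the period map is constant by (F4), so the monodromy is finite. Here $S$ is a smooth projective surface on which $t$ is ample.

Pull the family back to $S$, and let $H$ be the Hodge structure of §2 for one fixed fibre. By Deligne's degeneration theorem and the Leray–Hirsch theorem, $H^*(\mathcal X_S)$ is a free $H^*(S)$-module on $\mathcal B$ together with lifts of a basis $(\alpha_i)$ of $H$.

The matrix $(f_*(bb'))_{b,b'\in\mathcal B}$ is invertible, because it is invertible modulo the nilpotent ideal $H^{>0}(S)$. We can therefore choose the lifts in
$$\mathcal B^\perp=\{x\in H^*(\mathcal X_S):f_*(xb)=0\text{ for all }b\in\mathcal B\},$$
and they then form an $H^*(S)$-basis of $\mathcal B^\perp$. In particular, restriction to the fibre maps the degree $n$ part of $\mathcal B^\perp$ bijectively onto $H$. This is an isomorphism of mixed Hodge structures. Denote its inverse by $\alpha\mapsto\tilde\alpha$, and define
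$$\phi:H\to H^{n-2}(S),\qquad\phi(\alpha)=f_*([\mathcal Z]\cdot\tilde\alpha).$$
This is a morphism of Hodge structures of type $(-1,-1)$.

Let $(\alpha_i^\vee)$ be the basis with $\int\alpha_i\alpha_j^\vee=\delta_{ij}$. By Lemma 5.4 we have $[\mathcal Z]\in\mathcal B^\perp$, so $[\mathcal Z]=\sum_if^*\phi(\alpha_i^\vee)\cdot\tilde\alpha_i$. Consequently
$$\sum_i\phi(\alpha_i^\vee)\,\phi(\alpha_i)=f_*[\mathcal Z]^2\quad\text{in }H^{2n-4}(S).\tag{5.5}$$

**Lemma 5.6.** *If $n=4$, there is $\alpha\in H^{3,1}$ such that $\omega=\phi(\alpha)$ is a nonzero holomorphic 2-form on $\widetilde Y$. If $n=3$, there are $\alpha,\beta\in H^{2,1}$ such that $\omega=\phi(\alpha)\phi(\beta)$ is a nonzero holomorphic 2-form on $S$.*

*Proof.* Let $n=3$. By (5.5) and Lemma 5.4, the class $12t$ is a linear combination of classes $\phi(\alpha)\overline{\phi(\beta)}$ with $\alpha,\beta\in H^{2,1}$. If all products $\phi(\alpha)\phi(\beta)$ vanished, we would get $t^2=0$. This contradicts the ampleness of $t$.

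Let $n=4$, and suppose that $\phi(H^{3,1})=0$. Then also $\phi(H^{1,3})=0$. As $H$ is primitive, the intersection form is positive definite on its real $(2,2)$-part. Let $(e_j)$ be an orthonormal basis of that part. By (5.5) and Lemma 5.4, there is a real number $a$ with
$$\sum_j\phi(e_j)^2+48t^2=a[\Sigma]\quad\text{in }\mathrm{Sym}^2H^2(\widetilde Y,\mathbb R).$$
The left side lies in $\mathrm{Sym}^2H^{1,1}$. By (F3), the class $[\Sigma]$ has a nonzero component in $H^{2,0}\cdot H^{0,2}$. Hence $a=0$. But a sum of squares in the symmetric square of a real vector space vanishes only if each term does, and $t\ne0$. This is a contradiction. ∎

### 5.5. Proof of Theorem 5.2

For $n=4$, put $\mathcal Y=\mathcal X$ and $\mathbf w=\mathcal Z$. For $n=3$, put $\mathcal Y=\mathcal X\times_Y\mathcal X$ and $\mathbf w=\mathcal Z_1\mathcal Z_2$. In both cases $\mathbf w$ restricts to $w$ on each fibre.

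Suppose that $\Gamma_*w=w$ on the fibre over $V_5$, with $\Gamma$ homologically trivial. The point $V_5$ defines an embedding $\mathbf k(Y)\subset\mathbb C$. Both $\Gamma$ and the rational equivalence $\Gamma_*w=w$ are defined over a finitely generated extension $L\subset\mathbb C$ of $\mathbf k(Y)$.

Spread them out over a smooth $\mathbf k$-variety with function field $L$, and extend scalars to $\mathbb C$. We obtain a smooth connected variety $T$, a dominant morphism $T\to Y$, and a relative correspondence $\Gamma$ of $\mathcal Y_T$ over $T$ such that
$$\Gamma_*\mathbf w_T=\mathbf w_T\quad\text{in }CH^*(\mathcal Y_T).$$
This correspondence is homologically trivial on one fibre, hence on all fibres. After replacing $T$ by a component of $T\times_YS$, we may assume that $T$ dominates $S$.

The action of $\Gamma$ on $H^*(\mathcal Y_T)$ preserves the Leray filtration and is zero on its graded pieces. It is therefore nilpotent. Since it fixes $[\mathbf w_T]$, we get $[\mathbf w_T]=0$.

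Take $\alpha$, $\beta$ and $\omega$ as in Lemma 5.6. Multiply $[\mathbf w_T]$ by $\tilde\alpha$ if $n=4$, or by $\mathrm{pr}_1^*\tilde\alpha\cdot\mathrm{pr}_2^*\tilde\beta$ if $n=3$, and push forward to $T$. Up to sign, the result is the pullback of $\omega$. So this pullback vanishes in $H^2(T,\mathbb C)$.

On the other hand, $\omega$ is a nonzero holomorphic form on a smooth projective variety dominated by $T$. Its pullback extends to a nonzero holomorphic form on a smooth compactification of $T$. By the degeneration of the logarithmic Hodge spectral sequence, its class in $H^2(T,\mathbb C)$ is nonzero. This is a contradiction.

Thus no homologically trivial correspondence fixes $w$. Taking $\Gamma=0$ shows that $w\ne0$, and Lemma 5.1 shows that $X_{A,V_5}$ has no MCK decomposition. ∎

**Remark.** Suppose that an ordinary GM fourfold has finite-dimensional motive in the sense of Kimura, as is conjectured for all varieties. Then homologically trivial correspondences are nilpotent. Lemma 5.1 and Theorem A then show that it has *some* MCK decomposition if and only if $z=0$.
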